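\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\aaa}{\mathfrak a}

\title[Base $X$ and base $\pi$]{Base $X$ and base $\pi$: a short proof of Elliott's irreducibility theorem for power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott determined the irreducible elements of $R[[X]]$, for $R$ a principal ideal domain, and the corresponding quotient rings. We derive his theorem from one elementary lemma on digit expansions. In base $\pi$ the lemma is Weierstrass division and preparation. In base $X$ it carries factors and quotient rings from the $\pi$-adic completion of $R$ back to $R$. The proof assumes neither Weierstrass preparation nor unique factorization in any polynomial or power series ring.
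\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative with identity, $R$ is a principal ideal domain, and $f_i$ is the coefficient of $X^i$ in a series $f$. A series is a unit exactly when its constant term is. For a prime $\pi\in R$ put
\[
S=\varprojlim R/(\pi^m),\qquad \Lambda=S[[X]].
\]
Thus $S\supseteq R$ is a complete discrete valuation ring with uniformizer $\pi$, and $S/(\pi^m)=R/(\pi^m)$. A \emph{Weierstrass polynomial} is a monic polynomial over $S$ whose non-leading coefficients are divisible by $\pi$. We shall see that each $f\in\Lambda$ with $\pi\nmid f$ is associate in $\Lambda$ to exactly one Weierstrass polynomial, denoted $P_f$.

The main theorem and its form for polynomials are as follows.

\begin{theorem}[{Elliott \cite[Theorem 1.4]{E}}]\label{main}
A series $f\in R[[X]]$ is irreducible in $R[[X]]$ if and only if one of the following holds.
\begin{enumerate}
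\item $f_0=0$ and $f_1$ is a unit of $R$.
\item $f_0$ is associate to a positive power of a prime $\pi\in R$ and, writing $f=\pi^kf'$ with $\pi\nmid f'\in R[[X]]$, either
\begin{enumerate}
\item $k=1$ and $f'_0$ is a unit of $R$, or
\item $k=0$ and $P_f$ is irreducible in $S[X]$.
\end{enumerate}
\end{enumerate}
Moreover, if $f_0$ is associate to a power of a prime $\pi$ and $\pi\nmid f$, then $R[[X]]/(f)\cong S[X]/(P_f)$ as $R[X]$-algebras.
\end{theorem}

\begin{theorem}[{Elliott \cite[Theorem 1.1]{E}}]\label{poly}
A polynomial $f\in R[X]$ is irreducible in $R[[X]]$ if and only if one of the following holds.
\begin{enumerate}
\item $f_0=0$ and $f_1$ is a unit of $R$.
\item $f_0$ is associate to a positive power of a prime $\pi\in R$, and whenever $f=gh$ with $g,h\in S[X]$, one of $g_0,h_0$ is a unit of $S$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For $R=\mathbb Z$, partial criteria are due to Birmajer, Gil and Weiner \cite{BG,BGW}, and McDonough \cite{M} classified the quotients of $\mathbb Z[[X]]$ that are domains. The simplest proofs of Theorem~\ref{main} known to me are Elliott's two. Both begin with a Weierstrass preparation theorem, proved by inverting an operator, and a nonlinear recursion that splits $f$ when $f_0$ has coprime factors. The first \cite[\S3]{E} then establishes the isomorphism through four lemmas on completions, and uses that $R[[X]]$ is a unique factorization domain. The second \cite[\S7]{E} treats the irreducibility criterion alone. It transfers factorizations between $R[[X]]$ and $S[X]$ using four other lemmas \cite[Lemmas 3.7, 3.10, 4.1, 7.3]{E}.

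I keep one idea from that second proof: a factor over $S$ can be replaced by an associate over $R$, and divisibility then descends. See \cite[Lemmas 4.1 and 3.7]{E}, the former of which generalizes a lemma of McDonough. Paran \cite[\S2]{P} has recently used descent of this kind in several variables, again by comparing coefficients. Digit expansions are classical \cite[Chapter II, \S4]{S}, as is the deduction of Weierstrass preparation from division \cite[Chapter IV, \S9]{L}.

\subsection*{What is new}
The theorems are Elliott's, and the contribution is the proof. The observation is that passing from $\Lambda$ to $S[X]$ and passing from $\Lambda$ to $R[[X]]$ are the same operation, with $\pi$ and $X$ interchanged. Four results that are proved separately in \cite{E} become instances of Lemma~\ref{digits} below.

\begin{center}
\small
\begin{tabular}{lll}
Result & In \cite{E} & Here\\ \hline
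$R[[X]]/(f)\cong\Lambda/(f)$ & Lemmas 3.2--3.4 & part (a), base $X$\\
Associates with coefficients in $R$ & Lemma 4.1 & part (b), base $X$\\
$S[X]/(P)\cong\Lambda/(P)$ & Lemma 3.5 & part (a), base $\pi$\\
Weierstrass preparation over $S$ & Theorem 1.3 & part (b), base $\pi$
\end{tabular}
\end{center}

The splitting recursion is no longer needed, because the condition that $f_0$ be a prime power comes out of the descent itself. Nor is unique factorization in $R[[X]]$, $\Lambda$ or $S[X]$ needed.

Sections \ref{s2} and \ref{s3} are the entire proof of Theorems \ref{main} and \ref{poly}. Section~\ref{s4} deduces Elliott's classification of quotient domains. His preparation theorem for general filtered rings is not used, but for completeness it is proved in the appendix.

\section{One lemma in two bases}\label{s2}

A \emph{set of representatives} for a quotient contains exactly one element of each class. ``Complete'' includes ``Hausdorff''.

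\begin{lemma}\label{digits}
Let $t$ be a prime element of a $t$-adically complete domain $B$, and let $c\in B$ with $t\nmid c$. Let $T\subseteq B$ be a set of representatives for $B/(c,t)$, and put
\[
E=\{d_0+d_1t+d_2t^2+\cdots : d_i\in T\}.
\]
Then for every $f\equiv c\pmod t$:
\begin{enumerate}
\item[(a)] $E$ is a set of representatives for $B/(f)$;
\item[(b)] $f$ has exactly one associate in $c+tE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(f,t)=(c,t)$. Also, $t$ can be cancelled modulo $f$: if $tb=fq$, then $t\mid q$, so $f\mid b$.

(a) Given $b_0\in B$, write successively $b_i=d_i+fq_i+tb_{i+1}$ with $d_i\in T$. Then $b_0=\sum d_it^i+f\sum q_it^i$, so $E$ meets every class. Suppose two digit sequences first differ at place $j$ and $f\mid\sum(d_i-d_i')t^i$. Cancelling $t^j$ gives $d_j-d_j'\in(f,t)$, contrary to the choice of $T$.

(b) Write $f=c+th$, and by (a) write $h=r+fq$ with $r\in E$. Then
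\[
f\cdot(1-tq)=c+tr,
\]
and $1-tq$ is a unit, with inverse $\sum(tq)^i$. If $f$ also divides $c+tr'$ with $r'\in E$, then $f\mid t(r-r')$, so $r=r'$ by (a).
\end{proof}

\begin{proposition}[Base $X$]\label{baseX}\leavevmode
\begin{enumerate}
\item[(a)] If $g\in R[[X]]$ and $g_0$ is a power of $\pi$, then $R[[X]]/(g)\to\Lambda/(g)$ is an isomorphism.
\item[(b)] Every $G\in\Lambda$ with $X\nmid G$ is associate to such a $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $t=X$, $c=\pi^m$, and a set $T\subseteq R$ of representatives for $R/(\pi^m)=S/(\pi^m)$. Lemma~\ref{digits} applies to both $R[[X]]$ and $\Lambda$ with the same set $E\subseteq R[[X]]$, the series with coefficients in $T$. If $g_0=\pi^m$, then $E$ represents both quotients, which proves (a). For (b), multiply $G$ by a unit of $S$ so that $G_0=\pi^m$ for some $m$. Then $G$ has an associate in $\pi^m+XE$.
\end{proof}

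\begin{proposition}[Base $\pi$]\label{basepi}\leavevmode
\begin{enumerate}
\item[(a)] If $P$ is a Weierstrass polynomial, then $S[X]/(P)\to\Lambda/(P)$ is an isomorphism.
\item[(b)] Every $G\in\Lambda$ with $\pi\nmid G$ is associate to exactly one such $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $\Lambda$ is $\pi$-adically complete, coefficient by coefficient, and $\Lambda/(\pi)=(S/\pi S)[[X]]$ is a domain. Take $t=\pi$ and $c=X^n$. Let $T$ consist of the sums $\sum_{i<n}a_iX^i$ with the $a_i$ in a fixed set of representatives for $S/\pi S$. By $\pi$-adic expansion in $S$, the set $E$ consists of all polynomials over $S$ of degree less than $n$. So $X^n+\pi E$ is the set of Weierstrass polynomials of degree $n$.

If $\deg P=n$, then $E$ represents $\Lambda/(P)$ by Lemma~\ref{digits}(a) and $S[X]/(P)$ by long division, which proves (a). For (b), $G$ reduces modulo $\pi$ to a unit times $X^n$, for a unique $n$. Any lift of this unit is a unit of $\Lambda$. Divide $G$ by such a lift and apply Lemma~\ref{digits}(b).
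\end{proof}

\section{Proof of Theorems \ref{main} and \ref{poly}}\label{s3}

\subsection*{The isomorphism}
Suppose that $\pi\nmid f$ and that, after multiplying by a unit of $R$, the constant term $f_0$ is a power of $\pi$. By the two propositions, the inclusions into $\Lambda$ induce $R[X]$-algebra isomorphisms
\[
R[[X]]/(f)\ \xrightarrow{\ \sim\ }\ \Lambda/(f)=\Lambda/(P_f)\ \xleftarrow{\ \sim\ }\ S[X]/(P_f).
\]

\subsection*{The criteria}
If $f_0=0$, then $f=X\cdot(f/X)$ is irreducible exactly when $f_1$ is a unit. If $f_0$ is a unit, then so is $f$, and none of the listed conditions holds. So assume that $f_0\ne0$ is divisible by a prime $\pi$. Then $f$ is a nonunit of $\Lambda$.

\medskip
\noindent\textbf{Step 1.} \emph{The series $f$ is irreducible in $R[[X]]$ if and only if $f_0$ is associate in $R$ to a power of $\pi$ and $f$ is irreducible in $\Lambda$.}

Let $f$ be irreducible in $R[[X]]$, and let $G$ be any nonunit divisor of $f$ in $\Lambda$, for instance $f$ itself. Since $G_0\neq0$, Proposition~\ref{baseX}(b) gives an associate $g\in R[[X]]$ of $G$ with $g_0=\pi^m$, and $m\geq1$. By Proposition~\ref{baseX}(a), $g$ divides $f$ in $R[[X]]$, so $g$ and $f$ are associates in $R[[X]]$. Thus $f_0$ is associate to $\pi^m$ in $R$, and every nonunit divisor $G$ of $f$ in $\Lambda$ is associate to $f$.

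Conversely, if $f_0$ is associate to a power of $\pi$, then each nonunit factor of $f$ in $R[[X]]$ has constant term divisible by $\pi$. So a factorization into nonunits of $R[[X]]$ is also one in $\Lambda$.

\medskip
\noindent\textbf{Step 2.} \emph{A polynomial $F\in S[X]$ is a product of two nonunits of $\Lambda$ if and only if it is a product of two polynomials over $S$ with constant terms in $\pi S$.}

The ``if'' part is clear. Let $F=GH$ with $G,H$ nonunits of $\Lambda$. If $\pi\mid G$, use $F=\pi\cdot(F/\pi)$; the polynomial $F/\pi$ is a multiple of $H$, hence a nonunit of $\Lambda$. Otherwise, by Proposition~\ref{basepi}(b), move a unit from $G$ to $H$ so that $G$ is a Weierstrass polynomial. By Proposition~\ref{basepi}(a), $G$ divides $F$ in $S[X]$, so $H$ is a polynomial too.

\medskip
Steps 1 and 2, with $F=f$, prove Theorem~\ref{poly}.

For Theorem~\ref{main}, we may assume by Step 1 that $f_0$ is associate to a power of $\pi$. If $k>0$, then $f=\pi\cdot(\pi^{k-1}f')$ is irreducible exactly when the second factor is a unit, which is condition (2a). If $k=0$, then by Step 1, $f$ is irreducible exactly when $P_f$ is irreducible in $\Lambda$. A divisor of $P_f$ in $S[X]$ has unit leading coefficient, and modulo $\pi$ it divides a power of $X$. It is therefore a nonunit of $S[X]$ exactly when its constant term lies in $\pi S$. So by Step 2, $P_f$ is irreducible in $\Lambda$ exactly when it is irreducible in $S[X]$, which is condition (2b). \qed

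\section{The quotient domains}\label{s4}

For a maximal ideal $\mm$ of $R$, let $S$ be the $\mm$-adic completion, $K$ its fraction field, and $S^+$ the integral closure of $S$ in an algebraic closure $\overline K$. The next statement presupposes the standard fact that $S^+$ is local. This holds because the valuation of a complete discretely valued field extends uniquely to algebraic extensions \cite[Chapter II, \S2]{S}. Let $\nn$ be the maximal ideal of $S^+$.

\begin{theorem}[{Elliott \cite[Theorem 1.2]{E}}]
Up to isomorphism, the domains that are quotients of $R[[X]]$ are exactly $R[[X]]$, $R$, $(R/\mm)[[X]]$, $R/\mm$ and $S[\alpha]$, where $\mm$ is a maximal ideal of $R$ and $\alpha\in\nn$.
\end{theorem}

\begin{proof}
If $R$ is a field, both lists reduce to $R[[X]]$ and $R$. Otherwise write $\mm=(\pi)$. A root $\alpha$ of a Weierstrass polynomial of degree $n$ is integral and satisfies $\alpha^n\in\pi S[\alpha]$, so $\alpha\in\nn$. Conversely, let $\alpha\in\nn$ have minimal polynomial $Q$ over $K$. Automorphisms of $\overline K/K$ preserve $\nn$, so all roots of $Q$ lie in $\nn$, and its non-leading coefficients lie in $\nn\cap K=\pi S$. Thus $Q$ is a Weierstrass polynomial, and $S[\alpha]\cong S[X]/(Q)$ by long division.

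The first four rings in the list are clearly quotients. For the last we may assume $\alpha\ne0$, since $S[0]=S[\pi]$. Then $Q_0\ne0$, so $Q$ has an associate $g$ as in Proposition~\ref{baseX}, and
\[
R[[X]]/(g)\cong\Lambda/(Q)\cong S[X]/(Q)\cong S[\alpha].
\]

Now let $\pp$ be a nonzero prime ideal of $R[[X]]$. If $X\in\pp$, the quotient is $R$ or some $R/\mm$. Otherwise, removing powers of $X$, we find $f\in\pp$ with $f_0\ne0$. Choose one for which $f_0$ has the fewest prime factors, counted with multiplicity. As $\pp$ is prime, $f$ is irreducible. By Theorem~\ref{main}, $R[[X]]/(f)$ is either $(R/\pi R)[[X]]$ or $S[X]/(P_f)$ with $P_f$ irreducible. In the latter case the minimal polynomial of a root $\alpha$ of $P_f$ divides $P_f$ in $S[X]$, hence equals it, so the ring is $S[\alpha]$.

In either ring, every nonzero prime ideal contains the image of $X$. For $(R/\pi R)[[X]]$ this is clear. A nonzero prime of $S[\alpha]$ contains a nonzero element of $S$ by integrality, hence $\pi$, hence a power of $\alpha$. Since $X\notin\pp$, it follows that $\pp=(f)$.
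\end{proof}

\appendix
\section{Preparation over filtered rings}

Nothing above depends on this appendix. The argument is the classical successive approximation (compare \cite[Chapter VII, \S3, no.~8]{B}), and I claim no novelty for it.

\begin{theorem}[{Elliott \cite[Theorem 1.3]{E}}]
Let $D\neq0$ be a ring, complete for a descending sequence of ideals each of which contains a power of the ideal $\aaa$. Let $f\in D[[X]]$ have $f_0,\dots,f_{n-1}\in\aaa$ and $f_n$ a unit modulo $\aaa$. Then $f=UP$ for a unique unit $U\in D[[X]]$ and a unique monic polynomial $P$ with non-leading coefficients in $\aaa$. Moreover $\deg P=n$, and $P$ is the unique monic polynomial of least degree divisible by $f$.
\end{theorem}

\begin{proof}
By the geometric series, units modulo $\aaa$ are units; in particular $\aaa\ne D$. Dividing by the unit $\sum_i f_{n+i}X^i$, we may assume $f=X^n-e$ with $e\in\aaa[[X]]$.

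Put $b^{(0)}=X^n$. Successively write $b^{(i)}=r^{(i)}+X^nq^{(i)}$ with $\deg r^{(i)}<n$, and put $b^{(i+1)}=eq^{(i)}$. Then $b^{(i)}=r^{(i)}+fq^{(i)}+b^{(i+1)}$, and $b^{(i)},r^{(i)},q^{(i)}$ have coefficients in $\aaa^i$. Summing coefficientwise gives $X^n=r+fq$ with $\deg r<n$. Reducing this equation modulo $\aaa$ gives $r\equiv0$ and $q\equiv1$. So $q$ is a unit and $P=X^n-r=fq$ has the required form.

Suppose that $fh=X^nh-eh$ is zero or a polynomial of degree less than $n$. Let $J$ be the ideal generated by the coefficients of $h$. Comparing coefficients in degrees at least $n$ gives $J\subseteq\aaa J$, so $J\subseteq\bigcap_i\aaa^i=0$. Hence $f$ is a nonzerodivisor, and $P$ is its only monic multiple of degree at most $n$. Any associate of $f$ of the required form has degree $n$, by reduction modulo $\aaa$. So $P$ is unique, and then so is $U$.
\end{proof}

\begin{thebibliography}{9}

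\bibitem{BG} D. Birmajer and J. B. Gil, \emph{Arithmetic in the ring of formal power series with integer coefficients}, Amer. Math. Monthly \textbf{115} (2008), 541--549.

\bibitem{BGW} D. Birmajer, J. B. Gil and M. D. Weiner, \emph{Factoring polynomials in the ring of formal power series over $\mathbb Z$}, Int. J. Number Theory \textbf{8} (2012), 1763--1776.

\bibitem{B} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem{E} J. Elliott, \emph{Factoring formal power series over principal ideal domains}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3997--4019. Numbering follows arXiv:1107.4860.

\bibitem{L} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{M} J. M. McDonough, \emph{Integral domains arising as quotient rings of $\mathbb Z[[x]]$}, thesis, California State University Channel Islands. Cited as reported in \cite{E}.

\bibitem{P} E. Paran, \emph{On Bayart's unique factorization problem}, arXiv:2611.01622 (2026).

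\bibitem{S} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\end{thebibliography}

\end{document}
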